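\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ci}{\mathcal{C}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Red}{\mathbb{R}^d}
\newcommand{\Ball}{\mathbf{B}^d}
\newcommand{\st}{\;|\;}

\title{A Short Proof of the Colorful Helly Theorem for Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dam\'asdi, F\"oldv\'ari and Nasz\'odi showed that if $3d$ finite families of
convex bodies in $\mathbb{R}^d$ are such that any $2d$ bodies taken from
distinct families share an ellipsoid of volume 1, then the members of one
family share an ellipsoid of volume $c^{d^2}d^{-5d^2/2}$. We give a short proof
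that uses only Helly's Theorem and elementary inequalities. Two small additions
to it reduce the number of families to $2d$ and improve the volume bound to
$c^dd^{-5d/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Helly's Theorem says that \emph{finitely many convex sets in $\Red$ have a
common point as soon as every $d+1$ or fewer of them do.}

Lov\'asz's \textbf{Colorful Helly Theorem}, published by B\'ar\'any
\cite{Bar82}, concerns several families, called color classes. A selection of
sets is \emph{colorful} if no two of them are taken from the same class.
\emph{Given $d+1$ finite classes of convex sets in $\Red$ such that every
colorful selection has a common point, one of the classes has a common point.}

The \textbf{Quantitative Volume Theorem} of B\'ar\'any, Katchalski and Pach
\cite{BKP82} measures the intersection. \emph{If every $2d$ or fewer members of
a finite family of convex sets in $\Red$ meet in volume at least 1, then the
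whole family meets in volume at least $c_d>0$.} Nasz\'odi \cite{Nas16} showed
that the best constant is $c_d=d^{-\Theta(d)}$, and Brazitikos \cite{Bra17}
sharpened the lower bound to $c^dd^{-3d/2}$.

This note gives a simple proof of a theorem of Dam\'asdi, F\"oldv\'ari and
Nasz\'odi \cite{DFN21} that is both colorful and quantitative. Throughout, a
convex body is a compact convex set with non-empty interior, and color classes
are non-empty.

\subsection{Products and volume}

Ellipsoids in $\Red$ depend on $d(d+3)/2$ parameters, which is why it is hard
to find one using few color classes. We work with a family of ellipsoids that
depends on $d$ parameters only. To a point $x$ of the positive orthant, attach
the axis-parallel ellipsoid with center $x$ and semi-axes
$\varepsilon x_1,\dots,\varepsilon x_d$, where $\varepsilon$ depends only on
$d$. Its volume is proportional to the product $x_1\cdots x_d$.

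We spend $d$ color classes on choosing the affine coordinate system in an
extremal way. After that, we are looking for a point rather than an ellipsoid,
and Lov\'asz's argument finds the point using $d+1$ further classes.

\subsection{Main result: a proof from Helly's Theorem}

Our main purpose is to prove the following, which is Theorem~1.1 of
\cite{DFN21}.

\begin{theorem}[Dam\'asdi, F\"oldv\'ari and Nasz\'odi]\label{thm:main}
Suppose that $\Ci_1,\dots,\Ci_{3d}$ are finite classes of convex bodies in
$\Red$, and that every colorful selection of $2d$ bodies has an ellipsoid of
volume at least 1 in its intersection. Then some class has an ellipsoid of
volume at least $c^{d^2}d^{-5d^2/2}$ in its intersection, where $c>0$ is an
absolute constant.
\end{theorem}

The proof gives $c=1/8$ and uses only $2d+1$ of the classes. It was asked in
\cite{DFN21} whether $2d$ classes suffice, and whether the bound can be raised
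to $d^{-O(d)}$. With two additions, the same proof achieves both at once.

\begin{theorem}[Optimal Number of Color Classes]\label{thm:optimal}
Suppose that $\Ci_1,\dots,\Ci_{2d}$ are finite classes of convex bodies in
$\Red$, and that every colorful selection of $2d$ bodies has an ellipsoid of
volume at least 1 in its intersection. Then some class has an ellipsoid of
volume at least $c^{d}d^{-5d/2}$ in its intersection, where $c>0$ is an
absolute constant.
\end{theorem}

For the volumes of the intersections themselves, this reads as follows.

\begin{cor}\label{cor:volume}
If $\Ci_1,\dots,\Ci_{2d}$ are finite classes of convex bodies in $\Red$, and
every colorful selection of $2d$ bodies meets in volume at least 1, then some
class meets in volume at least $c^dd^{-7d/2}$, where $c>0$ is an absolute
constant.
\end{cor}

The number $2d$ and the order $d^{-O(d)}$ are optimal already when all classes
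coincide \cite{BKP82,Nas16}.

\subsection{Earlier results and borrowed ideas}

The proof of Theorem~\ref{thm:main} in \cite{DFN21} combines the Quantitative
Volume Theorem, John's Theorem, the uniqueness of a lowest inscribed ellipsoid,
and the Colorful Helly Theorem. We need none of the first three, and we prove
the version of the fourth that we use.

Sarkar, Xue and Sober\'on \cite{SXS21} obtained the bound $d^{-O(d)}$ with
$d(d+3)/2$ classes. B\'ar\'any, Miraftab and Theocharous \cite{BMT26} showed
that four classes suffice in the plane, using random lattices and a colorful
form of Doignon's theorem. The closest result to Theorem~\ref{thm:optimal} is
due to Ivanov \cite{Iva26}, who first proved that $2d$ classes suffice in every
dimension. His bound is $d^{-O(d^2)}$, and his proof uses operator scaling,
Gurvits's inequality for mixed discriminants, a lifting, and a covering theorem
for cones. We know of no earlier bound $d^{-O(d)}$ with $O(d)$ classes.

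Several of our ingredients are known. Lemma~\ref{lem:center} is the classical
inequality of Minkowski and Radon with its standard proof by Helly's Theorem
(see \cite{DGK63}), and Lemma~\ref{lem:lovasz} is Lov\'asz's argument with a
particular objective function. Splitting $2d$ sets into $d$ that supply a basis
and $d$ others is familiar from \cite{Nas16,Iva26}. Choosing the basis
extremally and exchanging one element is a relative of the largest simplex
arguments of \cite{IN22,AAK23}. Replacing a body by a convex set of parameters
of shapes inside it is the method of \cite{SXS21}, and the ellipsoids described
above are those of Dikin \cite{Dik67}. Finally, the idea of saving one color
class by means of an auxiliary set comes from \cite{DFN21}, where that set is a
half-space.

Section~\ref{sec:prelim} contains one definition and three short lemmas.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The rest of
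Section~\ref{sec:proofs} is needed only for the improvements.

\section{Preliminaries}\label{sec:prelim}

We write $\Ball$ for the unit ball, $\omega_d$ for its volume, and
$\partial_i\ell$ for the coefficient of $x_i$ in an affine function $\ell$. Set
\[
 p(x)=x_1\cdots x_d .
\]
The function $\log p$ is strictly concave on the open positive orthant.

\subsection{Frames}

Let $\sigma$ be a finite list of convex bodies. A \emph{frame} of $\sigma$ is a
tuple $(\ell_1,\dots,\ell_d)$ of affine functions, each non-negative on at
least one member of $\sigma$, such that the map
$x\mapsto(\ell_1(x),\dots,\ell_d(x))$ preserves volume. One member may serve
for several $\ell_i$, so frames exist. Taking the $\ell_i$ as coordinates, we
see that for every $t>0$,
\begin{equation}\label{eq:convex}
 \{x\in\Red\st \ell_1(x),\dots,\ell_d(x)\geq0,\ \
 \ell_1(x)\cdots\ell_d(x)\geq t\}
\end{equation}
is a closed convex set. If $\bigcap\sigma\neq\emptyset$, we put
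\[
 \mu(\sigma)=\inf\ \max_{x\in\bigcap\sigma}\ \ell_1(x)\cdots\ell_d(x),
\]
where the infimum is over all frames of $\sigma$. This is our substitute for
the volume of $\bigcap\sigma$. It is invariant under volume preserving affine
maps.

\begin{lemma}\label{lem:ellipsoid}
If all functions of a frame are non-negative on an ellipsoid of volume at least
$\omega_d$, then their product is at least 1 at its center.
\end{lemma}

\begin{proof}
Take the frame as coordinates, and write the ellipsoid as $a+T\Ball$. Since
$x_i\geq0$ on it, $a_i$ is at least the length of the $i$th row of $T$. By
Hadamard's inequality, $p(a)\geq|\det T|\geq1$.
\end{proof}

\subsection{A central point}

\begin{lemma}\label{lem:center}
Every non-empty compact convex set $P\subset\Red$ has a point $g$ such that
$\ell(g)\geq\frac1{d+1}\max_P\ell$ for every affine function $\ell$ that is
non-negative on $P$.
\end{lemma}

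\begin{proof}
For each $\ell$, the points of $P$ satisfying the inequality form a compact
convex set. Any $d+1$ of these sets have a common point: choose a maximum point
of each of the $d+1$ functions, and take the average. Helly's Theorem and
compactness give $g$.
\end{proof}

\subsection{Lov\'asz's argument}

\begin{lemma}\label{lem:lovasz}
Let $\Di_1,\dots,\Di_{d+1}$ be finite classes of compact convex subsets of the
open positive orthant such that every colorful selection has a common point.
Let
\[
 s=\min_{D_1\in\Di_1,\dots,D_{d+1}\in\Di_{d+1}}\
 \max_{D_1\cap\dots\cap D_{d+1}}p .
\]
Then the members of some class $\Di_j$ have a common point $z$ with $p(z)=s$.
Moreover, $p\leq s$ on $\bigcap_{i\neq j}D_i$ for some choice of $D_i\in\Di_i$,
$i\neq j$.
\end{lemma}

\begin{proof}
Let $s$ be attained by $D_1,\dots,D_{d+1}$ at the point $z$. These sets have a
common point, but none in the convex set
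$\{x\in(0,\infty)^d\st p(x)>s\}$. By Helly's Theorem, there is a $j$ such that
$p\leq s$ on $L=\bigcap_{i\neq j}D_i$. By the strict concavity of $\log p$, the
only point of $L$ with $p\geq s$ is $z$. For every $D\in\Di_j$, the definition
of $s$ gives a point of $L\cap D$ with $p\geq s$. Hence $z\in D$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $2d+1\leq3d$, after discarding classes and rescaling it is enough to show
the following.

\emph{If every colorful selection of $2d$ bodies from
$\Ci_1,\dots,\Ci_{2d+1}$ has an ellipsoid of volume $\omega_d$ in its
intersection, then some class has an ellipsoid of volume at least
$8^{-d^2}d^{-5d^2/2}\omega_d$ in its intersection.}

A colorful selection of $2d+1$ bodies will be called \emph{full}.

\medskip\noindent
\textbf{Step 1. Every full selection $\sigma$ has a common point, and
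$\mu(\sigma)\geq1$.}
Fix a frame of $\sigma$, and let $U$ be the set \eqref{eq:convex} with $t=1$.
Take any $d$ members of $\sigma$, and add, for each $i$, a member on which
$\ell_i\geq0$. These are at most $2d$ bodies, so they share an ellipsoid of
volume $\omega_d$, and its center lies in $U$ by Lemma~\ref{lem:ellipsoid}.
Thus any $d$ members of $\sigma$ have a common point in $U$. Also, any $d+1$
members have a common point, as $d+1\leq2d$. By Helly's Theorem,
$\bigcap\sigma$ meets $U$, as required.

\medskip\noindent
\textbf{Step 2. Choosing coordinates and shrinking the bodies.}
Let $m>0$ be the minimum of $\mu$ over the full selections. Choose a full
selection $C_1\in\Ci_1,\dots,C_{2d+1}\in\Ci_{2d+1}$ and a frame of it whose
product is at most $2m$ on the intersection. Take this frame as the coordinate
system, so that
\begin{equation}\label{eq:tight}
 p\leq2m\quad\text{on}\quad C_1\cap\dots\cap C_{2d+1}.
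\end{equation}
Renumber the classes so that each coordinate $x_i$ is non-negative on one of
$C_1,\dots,C_d$.

Put $A=(d+1)^d$. For a convex body $C$, let $C^*$ be the set of those
$x\in C_1\cap\dots\cap C_d\cap C$ which satisfy
\begin{equation}\label{eq:star}
 p(x)\geq\frac mA\qquad\text{and}\qquad
 \ell(x)\prod_{k\neq i}x_k\geq\frac mA
\end{equation}
for every $i$ and every affine function $\ell$ with $\ell\geq0$ on $C$ and
$|\partial_i\ell|=1$. Each left-hand side is the product of a frame of
$(C_1,\dots,C_d,C)$, because replacing $x_i$ by $\ell$ gives a map of
determinant $\partial_i\ell=\pm1$. So, by \eqref{eq:convex}, $C^*$ is a compact
convex subset of the open positive orthant.

\smallskip\noindent
\textbf{Claim.} \emph{If a list $\sigma$ includes $C_1,\dots,C_d$, has a common
point, and satisfies $\mu(\sigma)\geq m$, then the sets $C^*$, $C\in\sigma$,
have a common point at which $p\geq\mu(\sigma)/A$.}

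\smallskip
Indeed, take the point $g$ of Lemma~\ref{lem:center} for $P=\bigcap\sigma$.
For every frame of $\sigma$,
\[
 \ell_1(g)\cdots\ell_d(g)\geq\frac1{(d+1)^d}\max_P\,(\ell_1\cdots\ell_d)
 \geq\frac{\mu(\sigma)}A\geq\frac mA .
\]

\medskip\noindent
\textbf{Step 3. Finding the center.}
By the Claim, Lemma~\ref{lem:lovasz} applies to the $d+1$ classes
$\{C^*\st C\in\Ci_i\}$, $d+1\leq i\leq2d+1$, and \eqref{eq:tight} shows that
$s\leq2m$. We obtain an index $j\geq d+1$ and a point $z$ such that
\[
 z\in C^*\ \text{ for all } C\in\Ci_j,\qquad\text{and}\qquad
 m/A\leq p(z)\leq2m .
\]

\medskip\noindent
\textbf{Step 4. The ellipsoid.}
Let $C\in\Ci_j$, and let $\ell$ be an affine function that is non-negative on
$C$. For every $i$, we have
\[
 \ell(z)\geq\frac{m}{A\,p(z)}\,z_i|\partial_i\ell|
 \geq\frac{z_i}{2A}\,|\partial_i\ell| .
\]
Here the first inequality is trivial if $\partial_i\ell=0$, and otherwise it is
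\eqref{eq:star} for $\ell/|\partial_i\ell|$. Thus $\ell$ is non-negative at the
$2d$ points $z\pm\frac{z_i}{2A}e_i$, where $e_1,\dots,e_d$ is the standard
basis. Since $\ell$ was arbitrary, these points lie in $C$. Their convex hull
is a cross-polytope, which contains the ellipsoid with center $z$ and semi-axes
$z_i/(2A\sqrt d)$. This ellipsoid lies in every $C\in\Ci_j$, and its volume is
\begin{equation}\label{eq:volume}
 \frac{p(z)}{(2A\sqrt d)^{d}}\,\omega_d\geq
 \frac{m}{A\,(2A\sqrt d)^{d}}\,\omega_d .
\end{equation}
Finally, $m\geq1$ by Step 1, and
$A^{d+1}(2\sqrt d)^d\leq(2d)^{2d^2}(2\sqrt d)^{d^2}=8^{d^2}d^{5d^2/2}$. This
proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:optimal}}

Steps 2--4, up to \eqref{eq:volume}, apply to any $2d+1$ classes for which
every full selection has a common point and $m>0$. In these steps, the value of
$A$ matters only in the proof of the Claim. Our first addition is a better
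point than $g$, which allows a smaller $A$.

\begin{lemma}\label{lem:better}
Let $P\subset[0,\infty)^d$ be a compact convex set with $\max_Pp>0$. Then there
is a point $h\in P$ such that
\[
 q(h)\geq\frac{\max_Pq}{e^2(d+1)^2}
\]
for every function $q(x)=\ell(x)\prod_{k\neq i}x_k$, where $1\leq i\leq d$, and
$\ell$ is affine and non-negative on $P$.
\end{lemma}

\begin{proof}
Let $y$ maximize $p$ on $P$. For $x\in P$, the derivative of $\log p$ at $y$ in
the direction $x-y$ is at most 0, that is, $\sum_kx_k/y_k\leq d$. Since
$u\leq e^{u-1}$ for all $u$, we get $\prod_{k\neq i}(x_k/y_k)\leq e$. Therefore
\[
 \max_Pq\leq e\Bigl(\max_P\ell\Bigr)\prod_{k\neq i}y_k .
\]
Take $g$ from Lemma~\ref{lem:center}, and set $h=\frac d{d+1}y+\frac1{d+1}g$.
Then
\[
 \ell(h)\geq\frac{\max_P\ell}{(d+1)^2}\qquad\text{and}\qquad
 \prod_{k\neq i}h_k\geq\Bigl(\frac d{d+1}\Bigr)^{d-1}\prod_{k\neq i}y_k
 \geq\frac1e\prod_{k\neq i}y_k .
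\]
The lemma follows by multiplying these two inequalities.
\end{proof}

All functions in \eqref{eq:star}, including $p$, have the form treated in
Lemma~\ref{lem:better}. Using $h$ in place of $g$, we see that the Claim, and
hence Steps 2--4 up to \eqref{eq:volume}, remain valid with
\[
 A=e^2(d+1)^2 .
\]
We use this value from now on.

Rescale so that every colorful selection $\sigma$ of $2d$ bodies from
$\Ci_1,\dots,\Ci_{2d}$ has an ellipsoid of volume $\omega_d$ in its
intersection. By Lemma~\ref{lem:ellipsoid}, $\mu(\sigma)\geq1$ for every such
$\sigma$. Our second addition is an auxiliary class consisting of one ball.

\begin{lemma}\label{lem:ball}
For every $0<m<1$, there is a ball $B$ that meets $\bigcap\sigma$ for each of
these selections $\sigma$, and satisfies $\min_\sigma\mu(\sigma,B)=m$.
\end{lemma}

\begin{proof}
Place the origin outside all the bodies, and let $r_0>0$ be the largest of its
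distances from the sets $\bigcap\sigma$. For $r>r_0$, put
$f(r)=\min_\sigma\mu(\sigma,r\Ball)$.

If $r\Ball$ contains all the bodies, then adding it to $\sigma$ changes neither
the frames nor the intersection. So $f(r)\geq1$ for large $r$.

Next, take $\sigma$ with $\bigcap\sigma$ at distance $r_0$, and an orthonormal
basis $u_1,\dots,u_d$ such that $\langle u_1,x\rangle\geq r_0$ on
$\bigcap\sigma$. The frame $\ell_i(x)=r-\langle u_i,x\rangle$ shows that
$f(r)\leq(r-r_0)(2r)^{d-1}$, which tends to 0 as $r\to r_0$.

It remains to check that $f$ is continuous. By definition, $\mu$ does not
decrease when the members of a list are enlarged, and a homothety of ratio
$\lambda>0$ multiplies it by $\lambda^d$. Let $r_0<r<R$ and
$\lambda=(r-r_0)/(R-r_0)$. For any $\sigma$, the homothety of ratio $\lambda$
centered at a point of $r_0\Ball\cap\bigcap\sigma$ maps each member of $\sigma$
into itself, and maps $R\Ball$ into $r\Ball$. Hence
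$\lambda^df(R)\leq f(r)\leq f(R)$, which gives continuity.
\end{proof}

Apply Lemma~\ref{lem:ball} with $m=1/(3A)$, add the class $\{B\}$, and carry
out Steps 2--4 for the resulting $2d+1$ classes.

Suppose that the class $\Ci_j$ found in Step 3 is the auxiliary one. By the
last assertion of Lemma~\ref{lem:lovasz}, there are $d$ bodies $C$, one from
each class $\Ci_i$ with $i\geq d+1$ and $i\neq j$, such that $p\leq2m$ on the
intersection of their sets $C^*$. Together with $C_1,\dots,C_d$, they form a
colorful selection $\sigma$ from the $2d$ original classes, so
$\mu(\sigma)\geq1$. The Claim then gives a point of that intersection with
$p\geq1/A=3m$, a contradiction.

Thus $\Ci_j$ is one of the original classes. By \eqref{eq:volume} and
$A\leq30d^2$, its intersection contains an ellipsoid of volume at least
\[
 \frac{\omega_d}{3A^2(2A\sqrt d)^d}\geq
 \frac{\omega_d}{2700\,d^4\,60^d\,d^{5d/2}}\geq c^dd^{-5d/2}\omega_d
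\]
for an absolute constant $c>0$. This proves Theorem~\ref{thm:optimal}.\qed

\subsection{Proof of Corollary~\ref{cor:volume}}

Here, and only here, we use John's Theorem: a convex body of volume $v$ in
$\Red$ contains an ellipsoid of volume at least $d^{-d}v$ (see
\cite[Lecture~3]{Bal97}). So every colorful intersection contains an ellipsoid
of volume $d^{-d}$, and we apply Theorem~\ref{thm:optimal} after rescaling.\qed

\begin{thebibliography}{DGK63}

\bibitem[AAK23]{AAK23}
V.~H. Almendra-Hern\'andez, G.~Ambrus and M.~Kendall.
Quantitative Helly-type theorems via sparse approximation.
\emph{Discrete Comput. Geom.}, 70:1707--1714, 2023.

\bibitem[Bal97]{Bal97}
K.~Ball.
An elementary introduction to modern convex geometry.
In \emph{Flavors of Geometry}, pages 1--58. Cambridge Univ. Press, 1997.

\bibitem[B\'ar82]{Bar82}
I.~B\'ar\'any.
A generalization of Carath\'eodory's theorem.
\emph{Discrete Math.}, 40:141--152, 1982.

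\bibitem[BKP82]{BKP82}
I.~B\'ar\'any, M.~Katchalski and J.~Pach.
Quantitative Helly-type theorems.
\emph{Proc. Amer. Math. Soc.}, 86:109--114, 1982.

\bibitem[BMT26]{BMT26}
I.~B\'ar\'any, B.~Miraftab and L.~Theocharous.
The Volume Helly Theorem in the plane, colorful version.
arXiv:2608.08367, 2026.

\bibitem[Bra17]{Bra17}
S.~Brazitikos.
Brascamp--Lieb inequality and quantitative versions of Helly's theorem.
\emph{Mathematika}, 63:272--291, 2017.

\bibitem[DFN21]{DFN21}
G.~Dam\'asdi, V.~F\"oldv\'ari and M.~Nasz\'odi.
Colorful Helly-type theorems for the volume of intersections of convex bodies.
\emph{J. Combin. Theory Ser. A}, 178:105361, 2021. arXiv:1909.04997.

\bibitem[DGK63]{DGK63}
L.~Danzer, B.~Gr\"unbaum and V.~Klee.
Helly's theorem and its relatives.
In \emph{Proc. Sympos. Pure Math., Vol. VII}, pages 101--180. Amer. Math. Soc.,
1963.

\bibitem[Dik67]{Dik67}
I.~I. Dikin.
Iterative solution of problems of linear and quadratic programming.
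\emph{Dokl. Akad. Nauk SSSR}, 174:747--748, 1967.

\bibitem[IN22]{IN22}
G.~Ivanov and M.~Nasz\'odi.
A quantitative Helly-type theorem: containment in a homothet.
\emph{SIAM J. Discrete Math.}, 36:951--957, 2022.

\bibitem[Iva26]{Iva26}
G.~Ivanov.
A colorful quantitative Helly theorem for volume.
arXiv:2609.25671, 2026.

\bibitem[Nas16]{Nas16}
M.~Nasz\'odi.
Proof of a conjecture of B\'ar\'any, Katchalski and Pach.
\emph{Discrete Comput. Geom.}, 55:243--248, 2016.

\bibitem[SXS21]{SXS21}
S.~Sarkar, A.~Xue and P.~Sober\'on.
Quantitative combinatorial geometry for concave functions.
\emph{J. Combin. Theory Ser. A}, 182:105465, 2021.

\end{thebibliography}

\end{document}
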